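\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lipone}{\mathrm{Lip}(1)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Steady-state Diffusion Approximation\\
for the Discrete-time Hospital Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the discrete-time many-server queue that models the midnight census of a hospital. Feng and Shi bounded the Wasserstein distance between its scaled steady-state customer count and the stationary law of a diffusion with a state-dependent coefficient. We give a short, self-contained proof of their two main theorems. We spread the arrivals and departures of one epoch over a unit time interval and count level crossings. This yields an exact Stein identity containing only one derivative of the test function. The rest of the proof uses the mean and variance of the jumps and two bounds for a first-order differential equation. A single estimate with an absolute constant implies both theorems and covers a wider range of parameters.
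\end{abstract}

\section{Introduction}

This paper concerns a discrete-time queue with $N$ servers and an unlimited waiting room. Its customer count is the Markov chain
\begin{equation}
X_{k+1}=X_k+A_k-D_k,\qquad k=0,1,\dots
\end{equation}
Given the past, the number of arrivals $A_k$ is Poisson with mean $\Lambda$, the number of departures $D_k$ is binomial with parameters $(X_k\wedge N,\mu)$, and the two are independent. We assume throughout that $0<\mu<1$ and that the offered load $R=\Lambda/\mu$ satisfies $1\le R<N$. The chain then has a unique stationary distribution $\pi$ \cite{DS}. For $X_\infty\sim\pi$, the quantity to be approximated is
\[
\tilde X_\infty=(X_\infty-R)/\sqrt R .
\]

\subsection{Results summary}

Put
\[
\delta=1/\sqrt R,\qquad \theta=\delta(N-R),\qquad \eps=\sqrt\mu+\delta,\qquad \phi(x)=x\wedge\theta ,
\]
and define $\tau$ by
\begin{equation}\label{eq:tau}
2\tau(x)=2-\mu+\delta(1-\mu)y+\mu y^2,\qquad\text{where } y=\phi(x)\vee(-\sqrt R).
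\end{equation}
Let $Y_\infty$ have the density
\begin{equation}\label{eq:p}
p(x)=\frac{\kappa}{\tau(x)}\exp\Big(-\int_0^x\frac{\phi(u)}{\tau(u)}\,du\Big),\qquad x\in\R,
\end{equation}
with normalizing constant $\kappa$. This is the approximation of Feng and Shi \cite{FS}, whose notation is $\zeta=-\theta$, $b=-\mu\phi$ and $a=2\mu\tau$. The error is measured by
\[
d_W(\tilde X_\infty,Y_\infty)=\sup_{h\in\lipone}\big|\E h(\tilde X_\infty)-\E h(Y_\infty)\big|,
\]
where $\lipone$ is the set of $1$-Lipschitz functions on $\R$.

\begin{theorem}\label{thm:1}
There is an absolute constant $C_0$ such that, for all $0<\mu<1$ and $1\le R<N$,
\[
d_W(\tilde X_\infty,Y_\infty)\le C_0\Big(\eps+\frac{\eps^2}{\theta}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:2}
Suppose that $\mu=\gamma R^{-s}$ and $N-R=\beta R^q$, where $\gamma,\beta>0$, $s,q\ge0$ and $s+2q\ge1$. Then
\[
d_W(\tilde X_\infty,Y_\infty)\le C_0(1+\sqrt\gamma)\Big(1+\frac{1+\sqrt\gamma}{\beta}\Big)R^{-(s\wedge1)/2}.
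\]
\end{theorem}

For $s\in[1/2,1)$ and $q\in[1/2,1]$, the rate is $R^{-s/2}$, which is Theorem~1 of \cite{FS}. For $s\ge1$ and $q\in[0,1]$, the rate is $R^{-1/2}$, which is Theorem~2 of \cite{FS} without its hypothesis $R\ge2\gamma$. As there, the constant depends only on $\gamma$ and $\beta$.

\subsection{Main contributions}

The proof in \cite{FS} expands the generator of the chain and estimates the third-order remainder. We replace the expansion by the exact identity \eqref{eq:idW} below. This simplifies each of the three long parts of that proof.

\begin{itemize}
\item \emph{Gradient bounds.} The original proof bounds three derivatives of the solution $f$ to a Poisson equation with the variable coefficient $a(x)$. We need bounds only on $g$ and $g'$, where $g$ plays the role of $f'$ in an equation with constant diffusion coefficient. The function $\tau$ enters through one integration by parts.

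\item \emph{Moment bounds.} The original proof uses third and fourth moments of the jumps and a quartic Lyapunov function. We use only their mean and variance. The required steady-state moments follow by taking $g=1$ and $g=\phi$ in the identity.

\item \emph{Idle probability.} In heavy traffic one must show that the count is rarely below $N$. The original proof builds an intermediate queue, couples it with an $M/M/N$ queue, and quotes an estimate for the latter. We take $g$ to be a ramp function in the same identity.
\end{itemize}

Section~\ref{sec:mot} recalls the application and Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:pf} derives the theorems from three lemmas, which are proved in Section~\ref{sec:lem}. Section~\ref{sec:con} concludes.

\subsection{Motivation of the discrete queue}\label{sec:mot}

In the hospital model of Dai and Shi \cite{DS}, an epoch is a day, a server is a bed, and $X_k$ counts the patients who hold or await a bed at midnight. The census at other hours is computed from the midnight census. Since $\pi$ has no known closed form, the explicit density \eqref{eq:p} is a convenient substitute. Wards differ widely in utilization, so one wants error bounds that remain useful when $\theta$ is small.

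\subsection{Literature review}\label{sec:lit}

The closest work is \cite{FS}, and we know of no later proof of its two theorems. It builds on the generator comparison method of Gurvich \cite{Gur} and Braverman and Dai \cite{BD}, and on the gradient bounds in Braverman's thesis \cite{Bra}. Dai and Shi \cite{DS} had earlier bounded the error of an approximation $Y^0_\infty$ with constant diffusion coefficient when $q=1/2$. We use $Y^0_\infty$ as an intermediate variable. Braverman, Dai and Fang \cite{BDFang} study higher-order approximations of this chain numerically.

Several of our tools are borrowed. Gradient bounds like Lemma~\ref{lem:grad} were proved for the same equation by Braverman, Dai and Feng \cite{BDFeng} in their study of the Erlang-C queue. The idea of offsetting a factor $1/\theta$ by a small idle probability comes from \cite{BDFeng,FS}. Bounding the solution of a Stein equation by a covariance with the identity function is also known; see Ernst, Reinert and Swan \cite{ERS}.

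Our identity is a variant of the zero-bias identity of Goldstein and Reinert \cite{GR}. As they do, we evaluate the Stein equation at a nearby smoothed variable. Gaunt and Walton \cite{GW} apply the related equilibrium coupling to single-server queues. Balancing level crossings is a classical queueing device \cite{BP}, and Braverman and Scully \cite{BS} pass between event and time averages within Stein's method. What we add is the identity \eqref{eq:idW} for this chain and its use for every estimate on $\pi$. None of the error, gradient or moment bounds in these papers is assumed below.

\section{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:pf}

Set $L=1+1/\theta$ and $Y=Y_\infty$. The letter $C$ denotes an absolute constant that may change from line to line. Note that $\delta\le1$, $\eps\le2$ and $\mu\le\eps\wedge\eps^2$.

We first realize one step of the stationary chain in continuous time. Let $X_0\sim\pi$, and put
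\[
W=\delta(X_0-R),\qquad Z=X_0\wedge N .
\]
Then $W$ has the law of $\tilde X_\infty$, and $\phi(W)=\delta(Z-R)$. Take a Poisson process $A(\cdot)$ of rate $\Lambda$, clocks $\eta_1,\dots,\eta_N$ uniform on $[0,1/\mu]$, and variables $T,U$ uniform on $[0,1]$, all independent of each other and of $X_0$. For $0\le t\le1$, let
\[
B_i(t)=\ind\{i\le Z,\ \eta_i\le t\},\qquad D(t)=\sum_{i=1}^N B_i(t),\qquad X(t)=X_0+A(t)-D(t).
\]
Given $X_0$, the variable $D(t)$ is binomial with parameters $(Z,\mu t)$. Hence $X(1)\sim\pi$. The process
\[
S(t)=X(t)+B_1(t)-1
\]
does not depend on $\eta_1$. When $Z\ge1$, it counts all customers except the one at server~$1$. Finally, define
\[
B=B_1(T),\qquad V=\delta\big(S(T)-R\big),\qquad V^*=V+\delta U,\qquad \Delta=\delta|A(T)-D(T)|+\delta .
\]
It is immediate that
\begin{equation}\label{eq:close}
|V-W|\le\Delta,\qquad |V^*-W|\le\Delta,\qquad \Prob(B=1)\le\mu .
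\end{equation}
The proof uses Lemmas~\ref{lem:id}--\ref{lem:mom}, stated at the end of this section.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Fix a bounded $h\in\lipone$. Lemma~\ref{lem:grad} provides a constant $c$ and a bounded function $g$ such that
\begin{equation}\label{eq:stein}
g'-\phi g=h-c,
\end{equation}
with $|g|\le2L$ on $(-\infty,\theta]$ and $|g'|\le5L$ on $\R$. We show that $\E h(W)$ and $\E h(Y)$ are both close to $c$.

Evaluate \eqref{eq:stein} at $V^*$ and use the identity $\E[(1-B)g'(V^*)]=\E[\phi(W)g(V)]$ of Lemma~\ref{lem:id}. This gives
\begin{equation}\label{eq:three}
\E h(V^*)-c=\E[Bg'(V^*)]+\E\big[\phi(W)\big(g(V)-g(V^*)\big)\big]+\E\big[\big(\phi(W)-\phi(V^*)\big)g(V^*)\big].
\end{equation}
By \eqref{eq:close} and Lemma~\ref{lem:mom}(b), the first two terms are bounded in absolute value by $5L\mu$ and by $5L\delta\,\E|\phi(W)|\le C\delta$.

The integrand of the third term vanishes unless $W\wedge V^*<\theta$. On that event, both $W$ and $V^*$ are less than $\theta+\Delta$. So $|g(V^*)|\le2L+5L\Delta$, and either $W<\theta+1$ or $\Delta>1$. Therefore
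\begin{equation}\label{eq:split}
\big|\big(\phi(W)-\phi(V^*)\big)g(V^*)\big|\le2L\Delta\,\ind\{W<\theta+1\}+7L\Delta^2 .
\end{equation}
Conditioning on $W$ and applying the three parts of Lemma~\ref{lem:mom}, we get
\[
\E\big[\Delta\,\ind\{W<\theta+1\}\big]\le\eps\big(\Prob(W<\theta+1)+\E|\phi(W)|\big)\le C\eps\,(1/L+\eps).
\]
Lemma~\ref{lem:mom}(b) also gives $\E\Delta^2\le C\eps^2$, and hence $|\E h(W)-\E h(V^*)|\le\E\Delta\le C\eps$. Altogether,
\begin{equation}\label{eq:W}
|\E h(W)-c|\le C(\eps+L\eps^2).
\end{equation}

Next, evaluate \eqref{eq:stein} at $Y$. Lemma~\ref{lem:id} gives $\E h(Y)-c=\E[(1-\tau(Y))g'(Y)]$. In \eqref{eq:tau} we have $|y|\le|\phi(x)|$, so $2|1-\tau|\le\mu+\delta|\phi|+\mu\phi^2$. By Lemma~\ref{lem:mom}(b),
\begin{equation}\label{eq:Y}
|\E h(Y)-c|\le CL\,(\mu+\delta/L)\le C(\eps+L\eps^2).
\end{equation}
Since $L\eps^2\le2\eps+\eps^2/\theta$, \eqref{eq:W} and \eqref{eq:Y} prove the required bound for bounded $h$.

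We have $\E|Y|<\infty$, so taking $h(x)=|x|\wedge K$ and letting $K\to\infty$ shows that $\E|W|<\infty$. The bound now extends to every $h\in\lipone$ by truncation and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $r=s\wedge1$, so that $r+2q\ge1$. Because $R\ge1$,
\[
\eps\le(1+\sqrt\gamma)R^{-r/2},\qquad \theta=\beta R^{q-1/2}\ge\beta R^{-r/2}.
\]
Thus $\eps/\theta\le(1+\sqrt\gamma)/\beta$, and Theorem~\ref{thm:1} gives the result.
\end{proof}

\begin{lemma}[Stein identities]\label{lem:id}
The density $p$ has exponentially decaying tails. If $g:\R\to\R$ is Lipschitz and is bounded on $[0,\infty)$, then
\begin{align}
\E[\phi(W)g(V)]&=\E[(1-B)g'(V^*)],\label{eq:idW}\\
\E[\phi(Y)g(Y)]&=\E[\tau(Y)g'(Y)].\label{eq:idY}
\end{align}
\end{lemma}

\begin{lemma}[Gradient bounds]\label{lem:grad}
For every bounded $h\in\lipone$ there are a constant $c$ and a bounded, continuously differentiable solution $g$ of \eqref{eq:stein} with $|g|\le2L$ on $(-\infty,\theta]$ and $|g'|\le5L$ on $\R$.
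\end{lemma}

\begin{lemma}[Moment bounds]\label{lem:mom}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\E[\Delta\mid W]\le\E[\Delta^2\mid W]^{1/2}\le\eps+\frac23\sqrt\mu\,|\phi(W)|$.
\item[(b)] For $\xi=W$ and for $\xi=Y$, we have $\E\phi(\xi)^2\le C$ and $\E|\phi(\xi)|\le C/L$. Moreover, $\E\Delta^2\le C\eps^2$.
\item[(c)] $\Prob(W<\theta+1)\le C(1/L+\eps)$.
\end{enumerate}
\end{lemma}

\begin{remark}
The term that corresponds to \eqref{eq:split} is handled in Section~3.1 of the arXiv version of \cite{FS} by treating a jump from above $N$ as independent of the state in which it lands. These two variables are dependent. Splitting at $\theta+1$ avoids that step, since we condition only on the starting state.
\end{remark}

\section{Proof of Lemmas~\ref{lem:id}--\ref{lem:mom}}\label{sec:lem}

\subsection{Proof of Lemma~\ref{lem:id}}

Fix an integer $n$. Almost surely, all jumps of $X(\cdot)$ have size one. During $[0,1]$, the number of jumps $n\to n+1$ minus the number of jumps $n+1\to n$ is $\ind\{X(1)>n\}-\ind\{X(0)>n\}$. Since $X(0)$ and $X(1)$ have the same law, the two numbers have the same mean.

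Arrivals occur at rate $\Lambda$ independently of the past, so the mean number of jumps $n\to n+1$ is
\[
\Lambda\int_0^1\Prob(X(t)=n)\,dt=\Lambda\,\Prob(X(T)=n).
\]
Server $1$ causes a jump $n+1\to n$ exactly when $Z\ge1$, $\eta_1\le1$ and $S(\eta_1)=n$. The clock $\eta_1$ has density $\mu$ on $[0,1]$ and is independent of $(Z,S(\cdot))$. Given $X_0$, the $Z$ busy servers are exchangeable. So the mean number of jumps $n+1\to n$ is
\[
\mu\int_0^1\E\big[Z\,\ind\{S(t)=n\}\big]\,dt=\mu\,\E\big[Z\,\ind\{S(T)=n\}\big].
\]

Equate the two means, multiply by $g(\delta(n-R))/\mu$, and sum over $n\ge-1$. The sums converge absolutely because $g$ is bounded on every right half-line. As $X(T)=S(T)+1-B$, we obtain
\[
R\,\E g\big(V+\delta(1-B)\big)=\E[Zg(V)].
\]
Subtract $R\,\E g(V)$ from both sides and multiply by $\delta$:
\[
\E\Big[(1-B)\,\frac{g(V+\delta)-g(V)}{\delta}\Big]=\E[\phi(W)g(V)].
\]
The difference quotient equals $\int_0^1g'(V+\delta u)\,du$, and $U$ is independent of $(B,V)$. This proves \eqref{eq:idW}.

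In \eqref{eq:tau} we have $-1/\delta\le y\le\theta$, so $\tau$ is bounded and $\tau\ge1/2$. It follows from \eqref{eq:p} that $p$ decays at least exponentially in both directions and that $(\tau p)'=-\phi p$. Integration by parts gives \eqref{eq:idY}. \qed

\subsection{Proof of Lemma~\ref{lem:grad}}

Let $Y^0=Y^0_\infty$ have the density $\rho(x)\propto\exp(-\int_0^x\phi)$ and distribution function $F$. Then $\rho'=-\phi\rho$, so $\rho$ is Gaussian on $(-\infty,\theta]$, exponential on $[\theta,\infty)$, and largest at $0$. For $x\le\theta$, the ratio
\[
F(x)/\rho(x)=\int_0^\infty e^{xu-u^2/2}\,du
\]
is increasing in $x$. Since $\int_0^\infty e^{-u^2/2}\,du\le4/3$, we have
\begin{equation}\label{eq:mills}
F(x)\le\tfrac43\rho(x)\quad(x\le0),\qquad
\int_x^{x\vee\theta}\rho\le\tfrac43\rho(x)\quad\text{and}\quad\int_{x\vee\theta}^\infty\rho\le\frac{\rho(x)}{\theta}\quad(x\ge0).
\end{equation}
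Put $c=\E h(Y^0)$ and
\[
g(x)=\frac1{\rho(x)}\int_{-\infty}^x(h-c)\rho=-\frac1{\rho(x)}\int_x^\infty(h-c)\rho .
\]
This function is continuously differentiable, solves \eqref{eq:stein}, and is bounded by \eqref{eq:mills}.

To bound $g$, write $\rho(x)g(x)=\operatorname{Cov}(h(Y^0),\ind\{Y^0\le x\})$. The functions $u\mapsto u\pm h(u)$ are nondecreasing, so $Y^0\pm h(Y^0)$ has nonpositive covariance with $\ind\{Y^0\le x\}$. Hence, for $x\le\theta$,
\[
\rho(x)|g(x)|\le-\operatorname{Cov}\big(Y^0,\ind\{Y^0\le x\}\big)=\rho(x)+F(x)\,\E Y^0 .
\]
From $\rho'=-\phi\rho$ we get $\E\phi(Y^0)=0$ and $\rho(0)=\int_0^\infty\phi\rho\le\theta$. The first relation gives $\E Y^0=\E(Y^0-\theta)^+=\rho(\theta)/\theta^2$. The second, with \eqref{eq:mills}, gives $F(\theta)\le(\frac43+\theta)\theta$. Because $F/\rho$ is increasing on $(-\infty,\theta]$,
\[
|g(x)|\le1+F(\theta)/\theta^2\le2L,\qquad x\le\theta .
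\]

To bound $g'$, note that $g'=\phi g+h-c$ is locally Lipschitz and grows at most linearly. Differentiating \eqref{eq:stein} shows that $(\rho g')'=\ell\rho$ almost everywhere, where $\ell=h'+\phi'g$. Since $\rho g'$ vanishes at $\pm\infty$,
\[
g'(x)=\frac1{\rho(x)}\int_{-\infty}^x\ell\rho=-\frac1{\rho(x)}\int_x^\infty\ell\rho .
\]
Here $|\ell|\le1+2L\le3L$ on $(-\infty,\theta)$ and $|\ell|\le1$ on $(\theta,\infty)$. Use the first formula for $x\le0$ and the second for $x\ge0$. By \eqref{eq:mills}, $|g'|\le4L+1/\theta\le5L$. \qed

\subsection{Proof of Lemma~\ref{lem:mom}}

(a) Given $W$ and $T=t$, the variable $\delta(A(t)-D(t))$ has mean $-t\mu\phi(W)$ and variance at most $\delta^2t(\Lambda+\mu Z)=t\mu(2+\delta\phi(W))$. Averaging over $t$ yields
\[
\E[(\Delta-\delta)^2\mid W]\le\mu\big(1+\tfrac12\delta\phi(W)\big)+\tfrac13\mu^2\phi(W)^2\le\mu\big(1+\tfrac23|\phi(W)|\big)^2 .
\]
Part (a) follows from the inequalities of Jensen and Minkowski.

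\medskip
(b) Let $m=(\E\phi(\xi)^2)^{1/2}$, which is finite because $\phi(W)$ is bounded and $p$ has exponential tails. Take $g=\phi$ in Lemma~\ref{lem:id}. For $\xi=W$ we get $\E[\phi(W)\phi(V)]\le1$, so by \eqref{eq:close} and (a),
\[
m^2\le1+\E\big[|\phi(W)|\Delta\big]\le1+2m+\tfrac23m^2 .
\]
For $\xi=Y$ we get $m^2\le\E\tau(Y)\le1+\frac12m+\frac12m^2$. In both cases $m\le7$. Together with (a), this gives $\E\Delta^2\le C\eps^2$.

Taking $g=1$ gives $\E\phi(\xi)=0$, so $\E|\phi(\xi)|=2\,\E\phi(\xi)^+\le2\theta$. Therefore $\E|\phi(\xi)|\le7(1\wedge\theta)\le14/L$.

\medskip
(c) If $\theta\ge1$, then $1/L\ge1/2$ and there is nothing to prove. Let $\theta<1$. The ramp $g(x)=(x+2)^+\wedge5$ in \eqref{eq:idW} gives
\[
\Prob(B=0,\ -2\le V^*\le3)=\E[\phi(W)g(V)]\le5\,\E|\phi(W)| .
\]
If $W<\theta+1$ and the event on the left fails, then $W<-1$, $\Delta>1$, or $B=1$. By Markov's inequality, \eqref{eq:close} and (b),
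\[
\Prob(W<\theta+1)\le6\,\E|\phi(W)|+\E\Delta+\mu\le C(1/L+\eps).\qquad\qed
\]

\section{Conclusion}\label{sec:con}

A level-crossing identity for a single epoch gives both main theorems of \cite{FS}, in one argument for all load conditions. Since $c=\E h(Y^0_\infty)$, estimate \eqref{eq:W} shows that $Y^0_\infty$ satisfies the same bound. The argument therefore does not explain the numerical advantage of $Y_\infty$ reported in \cite{FS}, and we do not claim that the term $\eps^2/\theta$ is sharp. The count of upward crossings relies on Poisson arrivals, so the extension to general arrivals in the supplement of \cite{FS} is not covered.

\begin{thebibliography}{99}
\small
\bibitem{Bra} A.~Braverman, \emph{Stein's method for steady-state diffusion approximations}, Ph.D. thesis, Cornell University, 2017. arXiv:1704.08398.

\bibitem{BD} A.~Braverman and J.~G. Dai, Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems, \emph{Ann. Appl. Probab.} 27 (2017), 550--581.

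\bibitem{BDFang} A.~Braverman, J.~G. Dai and X.~Fang, High-order steady-state diffusion approximations, \emph{Oper. Res.} 72 (2024). arXiv:2012.02824.

\bibitem{BDFeng} A.~Braverman, J.~G. Dai and J.~Feng, Stein's method for steady-state diffusion approximations: an introduction through the Erlang-A and Erlang-C models, \emph{Stoch. Syst.} 6 (2016), 301--366.

\bibitem{BS} A.~Braverman and Z.~Scully, Diffusion approximation error for queueing systems with general primitives, arXiv:2407.12716.

\bibitem{BP} P.~H. Brill and M.~J.~M. Posner, Level crossings in point processes applied to queues: single-server case, \emph{Oper. Res.} 25 (1977), 662--674.

\bibitem{DS} J.~G. Dai and P.~Shi, A two-time-scale approach to time-varying queues in hospital inpatient flow management, \emph{Oper. Res.} 65 (2017), 514--536.

\bibitem{ERS} M.~Ernst, G.~Reinert and Y.~Swan, First-order covariance inequalities via Stein's method, \emph{Bernoulli} 26 (2020). arXiv:1906.08372.

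\bibitem{FS} J.~Feng and P.~Shi, Steady-state diffusion approximations for discrete-time queue in hospital inpatient flow management, \emph{Naval Res. Logist.} 65 (2018). arXiv:1612.00790.

\bibitem{GW} R.~E. Gaunt and N.~Walton, Stein's method for the single server queue in heavy traffic, \emph{Statist. Probab. Lett.} 156 (2020). arXiv:1805.08003.

\bibitem{GR} L.~Goldstein and G.~Reinert, Stein's method and the zero bias transformation with application to simple random sampling, \emph{Ann. Appl. Probab.} 7 (1997), 935--952.

\bibitem{Gur} I.~Gurvich, Diffusion models and steady-state approximations for exponentially ergodic Markovian queues, \emph{Ann. Appl. Probab.} 24 (2014), 2527--2559.
\end{thebibliography}

\end{document}
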